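# A short proof that the Stokes map of a skew-symmetric system is Poisson

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short, self-contained proof of Ugaglia's theorem on the operator $\frac{d}{dz}-U-\frac Vz$, with $U$ diagonal and $V$ skew-symmetric: the map sending $V$ to its Stokes matrix is Poisson for an explicit quadratic bracket. One application of the mean value formula reduces the theorem to a triangular system of linear equations. The same equations give the Casimir functions and the invariance under the braid group.

## 0. Introduction

Stokes matrices are transcendental functions of the coefficients of a differential equation, yet their Poisson brackets can be elementary. Flaschka and Newell [FN] found this for a particular second order equation. For the operator
$$\Lambda=\frac{d}{dz}-U-\frac Vz,\qquad U=\operatorname{diag}(u_1,\dots,u_n),\quad V^T=-V,$$
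which governs semisimple Frobenius manifolds, the bracket is due to Dubrovin [D] for $n=3$ and to Ugaglia [Ug] for all $n$. Theorem 3.2 of [Ug] gives the bracket and shows that the monodromy map $V\mapsto S$ is Poisson. It also states that the eigenvalues of $S^{-1}S^T$ are Casimirs and that the braid group preserves the bracket.

The known proofs pass through a larger structure. Ugaglia uses a Laplace transform to reach a Fuchsian system, and then the bracket of its monodromy matrices computed in [KS]. Boalch [Bo], building on Woodhouse's calculation of symplectic forms [W], proves that the monodromy map sends $\mathfrak{gl}(n)^*$ to the dual Poisson Lie group by a Poisson map. He then passes to the fixed points of an involution (see also [X]). Boalch's theorem has since been derived from dynamical $r$-matrices [Xu1] and from quantum groups [TX], and the quantum approach has been extended to poles of higher order [Xu2].

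Here we work with $\Lambda$ alone. We show that when $V$ moves in the direction $[G,V]$, there is a matrix $c$ with
$$\dot S=Sc+c^TS,\qquad \operatorname{Tr}(cS^{-1}\delta S)=\pi\mathrm i\operatorname{Tr}(G\,\delta V)\quad\text{for all }\delta V .$$
The second identity is the mean value formula on a large half circle. The two identities determine $c$, and all four assertions follow by matrix algebra. No auxiliary system, connection matrix, Poisson Lie group or quantization is needed, and no symplectic form has to be inverted. The only fact used about the irregular singularity is the classical existence theorem that defines $S$, and we include its proof.

Two ideas come from earlier work. Evaluating the Kirillov–Kostant pairing by a contour integral involving $Y^{-1}\delta Y$ is the method of [W] and [Bo], and of Krichever [K]. The description of the bracket by infinitesimal congruences $Sc+c^TS$ is due to Bondal [Bn], who also obtained the algebraic assertions of the theorem independently of differential equations; see also [CM]. Our contribution is the identity above, which leads directly from the differential equation to Bondal's description.

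Section 1 defines the Stokes matrix and computes its variation. Section 2 proves the two identities. In Section 3 we solve them for $c$ and deduce the theorem. The existence theorem is proved in the Appendix.

### 0.1 Notation and normalization

All matrices are complex and $n\times n$, and $E_{ij}$ are the matrix units. Let $\mathfrak n$ be the space of strictly upper triangular matrices, and let $\mathcal S=1+\mathfrak n$. For $S=(s_{ij})\in\mathcal S$ we thus have $s_{ii}=1$ and $s_{ij}=0$ for $i>j$. A matrix $V$ is *nonresonant* if no two of its eigenvalues differ by a nonzero integer. The symbol $\delta$ without indices denotes the derivative along an arbitrary tangent vector.

The gradient $\nabla f\in\mathfrak{so}(n)$ of a function on $\mathfrak{so}(n)$ is defined by $\delta f=\operatorname{Tr}(\nabla f\,\delta V)$. The Lie–Poisson bracket of the trace form is
$$\{f,g\}(V)=dg\big([\nabla f,V]\big).\tag{0.1}$$
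In coordinates,
$$\{v_{ij},v_{kl}\}=\tfrac12\big(v_{il}\delta_{jk}+v_{jk}\delta_{il}-v_{jl}\delta_{ik}-v_{ik}\delta_{jl}\big).\tag{0.2}$$

**Remark:** Formula (1.6) of [Ug] is (0.2) without the factor $\frac12$. The constants in Theorem 3.2 of [Ug] are correct for (0.2). With (1.6) as printed they must be doubled, as Example 2 below shows. Nothing else in the theorem depends on this factor.

## 1. The system near infinity

### 1.1 The Stokes matrix

Consider the system
$$\frac{dY}{dz}=\Big(U+\frac Vz\Big)Y,\qquad V\in\mathfrak{so}(n),\tag{1.1}$$
where the $u_i$ are distinct. Fix an admissible line, that is, a line through $0$ on which $\operatorname{Re}z(u_i-u_j)\ne0$ for $i\neq j$ and $z\ne0$. A rotation of $z$ multiplies $U$ by a constant and leaves $V$ unchanged, and conjugation by a permutation matrix preserves (0.1). We may therefore assume that the line is the real axis and that
$$\operatorname{Re}u_1<\dots<\operatorname{Re}u_n .$$
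Put $H=\{z\neq0:\operatorname{Im}z\ge0\}$.

**Theorem 1.1:** *For every $V\in\mathfrak{so}(n)$, the system (1.1) has a unique fundamental solution on $H$ of the form*
$$Y(z)=F(z)e^{zU},\qquad F(z)=1+O(1/z)\quad\text{as }z\to\infty\text{ in }H.$$
*It is holomorphic in $V$, and the estimate is uniform for bounded $V$.*

**Proof:** This is classical [BJL, Si]. A proof is given in the Appendix.

Since $V^T=-V$, the matrix $(Y(-z)^T)^{-1}$ also solves (1.1), and it has the same asymptotics in the lower half-plane. These two solutions are the $Y_L$ and $Y_R$ of [Ug]. The *Stokes matrix* $S=Y_R^{-1}Y_L$ is therefore
$$S=Y(-r)^TY(r),\qquad r>0.\tag{1.2}$$
It is independent of $r$ and entire in $V$. Letting $r\to+\infty$ in $s_{jk}=e^{r(u_k-u_j)}(\delta_{jk}+O(1/r))$ shows that $S\in\mathcal S$.

### 1.2 Variation of the Stokes matrix

For a tangent vector $\delta V\in\mathfrak{so}(n)$ put
$$a(z)=Y^{-1}\delta Y,\qquad \alpha=a(r),\qquad \beta=a(-r)^T .$$
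Varying (1.1) and (1.2) gives
$$\frac{da}{dz}=\frac{Y^{-1}\,\delta V\,Y}{z},\qquad\quad \delta S=S\alpha+\beta S.\tag{1.3}$$

**Lemma 1.2:** *We have $\delta Y\,Y^{-1}=O(1/z)$ as $z\to\infty$ in $H$. The entries of $\beta$ on and below the diagonal tend to $0$ as $r\to+\infty$.*

**Proof:** Theorem 1.1 and Cauchy's inequality in the variable $V$ give $\delta F=O(1/z)$. The first claim follows from $\delta Y\,Y^{-1}=\delta F\,F^{-1}$. Also $a=e^{-zU}F^{-1}\delta F\,e^{zU}$, so $\beta_{kj}=a_{jk}(-r)=e^{-r(u_k-u_j)}O(1/r)$. This tends to $0$ for $k\ge j$. Q.E.D.

## 2. Hamiltonian deformations of the system

In this section $V$ is nonresonant and $G\in\mathfrak{so}(n)$. A dot denotes the derivative in the direction $\dot V=[G,V]$.

### 2.1 An entire solution of the variational equation

**Lemma 2.1:** *There is an entire matrix function $\Xi(z)$ such that*
$$z\frac{d\Xi}{dz}=[zU+V,\Xi]+[G,V],\qquad \Xi(0)=G,\qquad \Xi(-z)^T=-\Xi(z).\tag{2.1}$$

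**Proof:** For $\Xi=\sum_{k\ge0}\Xi_kz^k$, the first two conditions read
$$\Xi_0=G,\qquad (k-\operatorname{ad}V)\,\Xi_k=[U,\Xi_{k-1}]\quad(k\ge1).$$
By nonresonance they have a unique solution. The series converges everywhere because $\|(k-\operatorname{ad}V)^{-1}\|=O(1/k)$. The function $-\Xi(-z)^T$ satisfies the same two conditions, so it equals $\Xi(z)$. Q.E.D.

### 2.2 The mean value identity

**Theorem 2.2:** *There is a matrix $c$, depending on $V$ and $G$ but not on $\delta V$, such that*
$$\dot S=Sc+c^TS,\tag{2.2}$$
$$\operatorname{Tr}(cS^{-1}\delta S)=\pi\mathrm i\operatorname{Tr}(G\,\delta V)\qquad\text{for all }\delta V\in\mathfrak{so}(n).\tag{2.3}$$

**Proof:** Both $\dot Y$ and $\Xi Y$ solve the equation $\frac{dW}{dz}=(U+\frac Vz)W+\frac{[G,V]}{z}Y$. Hence
$$\dot Y=\Xi Y+Yc\tag{2.4}$$
for a constant matrix $c$. Substitute this in the derivative of (1.2). The terms containing $\Xi$ cancel, since $\Xi(-r)^T+\Xi(r)=0$, and (2.2) remains.

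The function $\operatorname{Tr}(\Xi(z)\,\delta V)$ is entire, and it is even by (2.1) and $\delta V^T=-\delta V$. Its mean value over the upper half circle $\gamma$ from $r$ to $-r$ is therefore its value at $0$:
$$\pi\mathrm i\operatorname{Tr}(G\,\delta V)=\int_\gamma\operatorname{Tr}(\Xi\,\delta V)\,\frac{dz}{z}.$$
By (2.4), $\Xi=\dot YY^{-1}-YcY^{-1}$. The first term contributes $O(1/r)$ to the integral, by Lemma 1.2. The second contributes $-\int_\gamma d\operatorname{Tr}(ca)$, by (1.3). Thus
$$\pi\mathrm i\operatorname{Tr}(G\,\delta V)=\operatorname{Tr}(c\alpha)-\operatorname{Tr}(c^T\beta)+O(1/r).$$
On the other hand, $\delta S=S\alpha+\beta S$ and $ScS^{-1}=\dot SS^{-1}-c^T$ give
$$\operatorname{Tr}(cS^{-1}\delta S)=\operatorname{Tr}(c\alpha)-\operatorname{Tr}(c^T\beta)+\operatorname{Tr}(\dot SS^{-1}\beta).$$
The matrix $\dot SS^{-1}$ lies in $\mathfrak n$ and does not depend on $r$, so the last trace tends to $0$ by Lemma 1.2. Subtracting the two equations and letting $r\to+\infty$ gives (2.3). Q.E.D.

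**Corollary 2.3:** *At a nonresonant $V$, the map $\delta V\mapsto\delta S$ is an isomorphism $\mathfrak{so}(n)\to\mathfrak n$.*

**Proof:** If $\delta S=0$, then (2.3) gives $\operatorname{Tr}(G\,\delta V)=0$ for all $G\in\mathfrak{so}(n)$, so $\delta V=0$. The two spaces have the same dimension. Q.E.D.

## 3. Poisson bracket of the Stokes matrices

### 3.1 Solving for the matrix $c$

Let $\theta(x)$ be $1$, $\frac12$, $0$ for $x>0$, $x=0$, $x<0$ respectively. The next lemma is a form of Bondal's description of the cotangent bundle of $\mathcal S$.

**Lemma 3.1:** *Let $f$ be holomorphic near $S\in\mathcal S$. There is exactly one matrix $c=c_f$ such that*
$$Sc+c^TS\in\mathfrak n,\qquad \operatorname{Tr}(cS^{-1}X)=\pi\mathrm i\,df(X)\quad\text{for all }X\in\mathfrak n.\tag{3.1}$$
*For $f=s_{ik}$, $i<k$, its entries are*
$$c_{pq}=\pi\mathrm i\,\big(\delta_{pk}\,\theta(k-q)\,s_{iq}-\delta_{pi}\,\theta(q-i)\,s_{qk}\big).\tag{3.2}$$

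**Proof:** The conditions are linear in the pair $(c,df)$, so it suffices to treat $f=s_{ik}$. The second condition says that $cS^{-1}-\pi\mathrm iE_{ki}$ is upper triangular. Equivalently, $c=\pi\mathrm i(E_{ki}S+b)$ with $b$ upper triangular. After right multiplication by $S^{-1}$, the first condition becomes
$$SE_{ki}+S^TE_{ik}+b^T+SbS^{-1}\in\mathfrak n .$$
Now $SbS^{-1}$ is upper triangular and has the same diagonal as $b$. Reading the entries on and below the diagonal, we find that the condition holds exactly when
$$b_{pq}=-\theta(q-p)\,(\delta_{pi}s_{qk}+\delta_{pk}s_{iq}).$$
Since $1-\theta(q-k)=\theta(k-q)$, this is (3.2). Q.E.D.

Define a bracket on $\mathcal S$ by
$$\{f,g\}=dg\,(Sc_f+c_f^TS).\tag{3.3}$$
It is a derivation in each argument. Substituting (3.2) gives, for $i<k$ and $j<l$,
$$\{s_{ik},s_{jl}\}=\pi\mathrm i\,\Big[\big(\theta(k-l)-\theta(j-i)\big)s_{il}s_{jk}+\theta(k-j)\,s_{ij}s_{kl}-\theta(l-i)\,s_{ji}s_{lk}\Big].\tag{3.4}$$

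### 3.2 The main theorem

The generators $\sigma_1,\dots,\sigma_{n-1}$ of the braid group $B_n$ act on $\mathcal S$ by $\sigma_m(S)=KSK$ (see [D]). Here $K=K^T$ is the identity matrix except in rows and columns $m,m+1$, where it has the block
$$\begin{pmatrix}-s&1\\1&0\end{pmatrix},\qquad s=s_{m,m+1}.$$
The $(m,m+1)$ entry of $\sigma_m(S)$ is $-s$, so $\sigma_m$ has a polynomial inverse.

**Theorem 3.2 (Ugaglia):**

*1. There is a Poisson bracket on $\mathcal S$ determined by*
$$\begin{aligned}
\{s_{ik},s_{il}\}&=\tfrac{\pi\mathrm i}{2}(2s_{kl}-s_{ik}s_{il}), && i<k<l,\\
\{s_{ik},s_{jk}\}&=\tfrac{\pi\mathrm i}{2}(2s_{ij}-s_{ik}s_{jk}), && i<j<k,\\
\{s_{ik},s_{kl}\}&=\tfrac{\pi\mathrm i}{2}(s_{ik}s_{kl}-2s_{il}), && i<k<l,\\
\{s_{ik},s_{jl}\}&=0, && i<k<j<l\ \text{ or }\ i<j<l<k,\\
\{s_{ik},s_{jl}\}&=\pi\mathrm i\,(s_{ij}s_{kl}-s_{il}s_{jk}), && i<j<k<l.
\end{aligned}\tag{3.5}$$

*2. For every $U$ with distinct entries and every admissible line, the monodromy map $V\mapsto S$ is a Poisson map from all of $\mathfrak{so}(n)$, with the bracket (0.1), to $\mathcal S$.*

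*3. The coefficients of the characteristic polynomial of $S^{-1}S^T$, and hence its eigenvalues, are Casimir functions.*

*4. The bracket is invariant under $B_n$.*

**Proof:** The formulae (3.5) are the special cases of (3.4), and up to order they cover every pair of distinct coordinates. It therefore suffices to prove the assertions for the bracket (3.3). We begin with the second.

*2.* Let $f,g$ be polynomials on $\mathcal S$ and let $V$ be nonresonant. Apply Theorem 2.2 with $G=\nabla(f\circ S)$. Then
$$Sc+c^TS=\dot S\in\mathfrak n,\qquad \operatorname{Tr}(cS^{-1}\delta S)=\pi\mathrm i\,df(\delta S).$$
By Corollary 2.3, $\delta S$ ranges over all of $\mathfrak n$. Hence $c=c_f$ by Lemma 3.1, and
$$\{f\circ S,\,g\circ S\}=dg(\dot S)=\{f,g\}\circ S .$$
Both sides are entire in $V$, and every small $V$ is nonresonant. The equality therefore holds for all $V$.

*1.* By what was just proved, skew-symmetry and the Jacobi identity for (3.3) hold on the image of the monodromy map. This image contains a nonempty open set by Corollary 2.3. Both identities are polynomial in $S$, so they hold everywhere.

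*3.* Put $M=S^{-1}S^T$. If $\dot S=Sc+c^TS$, then $\dot S^T=S^Tc+c^TS^T$, and so $\dot M=Mc-cM$. Every Hamiltonian vector field therefore annihilates $\det(M-\mu)$.

*4.* Write $\sigma=\sigma_m$, $\tilde S=\sigma(S)$ and $E=E_{m,m+1}$. For $\delta S\in\mathfrak n$ we have $\delta K=-\delta s\,EK$, so
$$\delta\tilde S=K\big(\delta S-\delta s\,(SE+E^TS)\big)K.\tag{3.6}$$
Given a polynomial $f$, let $c=c_{f\circ\sigma}$ at the point $S$, and let a dot denote the derivative along $\dot S=Sc+c^TS$. Put
$$c_1=c-\dot sE,\qquad \tilde c=K^{-1}c_1K .$$
By (3.6), $d\sigma(\dot S)=\tilde S\tilde c+\tilde c^T\tilde S$, and in particular this matrix lies in $\mathfrak n$. It remains to show that $\tilde c=c_f$ at $\tilde S$.

For any $\delta S\in\mathfrak n$, formula (3.6) gives
$$\operatorname{Tr}(\tilde c\,\tilde S^{-1}\delta\tilde S)=\operatorname{Tr}(c_1S^{-1}\delta S)-\delta s\,\operatorname{Tr}\big((c_1^T+Sc_1S^{-1})E^T\big).$$
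The last trace is the $(m,m+1)$ entry of
$$c_1^T+Sc_1S^{-1}=\dot SS^{-1}-\dot s\,SES^{-1}-\dot s\,E^T,$$
which is $\dot s-\dot s=0$. In the first trace on the right, $c_1$ may be replaced by $c$, because $ES^{-1}\delta S\in\mathfrak n$. Hence
$$\operatorname{Tr}(\tilde c\,\tilde S^{-1}\delta\tilde S)=\operatorname{Tr}(cS^{-1}\delta S)=\pi\mathrm i\,df(\delta\tilde S).$$
Since $d\sigma$ is onto, Lemma 3.1 gives $\tilde c=c_f$. Thus $\sigma$ carries the Hamiltonian vector field of $f\circ\sigma$ to that of $f$, which means that $\sigma$ is Poisson. Q.E.D.

**Example 1.** For $n=3$ and $f=s_{12}$, formula (3.2) gives
$$c_f=\pi\mathrm i\begin{pmatrix}-s_{12}/2&-1&0\\1&s_{12}/2&0\\0&0&0\end{pmatrix}.$$
The last column of $Sc_f+c_f^TS$ yields
$$\{s_{12},s_{13}\}=\tfrac{\pi\mathrm i}{2}(2s_{23}-s_{12}s_{13}),\qquad \{s_{12},s_{23}\}=\tfrac{\pi\mathrm i}{2}(s_{12}s_{23}-2s_{13}).$$

**Example 2.** At $V=0$ we have $S=1$, $\dot Y=0$ and $\Xi=e^{zU}Ge^{-zU}$, so $c=-G$. Identity (2.3) then gives
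$$s_{jk}=-2\pi\mathrm i\,v_{jk}+O(|V|^2),\qquad j<k.$$
By (0.2), $\{v_{12},v_{13}\}=-\frac12v_{23}$. Therefore $\{s_{12},s_{13}\}=2\pi^2v_{23}=\pi\mathrm i\,s_{23}$ to first order, in agreement with (3.5). Without the factor $\frac12$ in (0.2) the result would be $2\pi\mathrm i\,s_{23}$.

## Appendix. Proof of Theorem 1.1

With $Y=(1+Z)e^{zU}$, the system (1.1) becomes
$$\frac{dZ}{dz}=[U,Z]+\frac{V+VZ}{z}.\tag{A.1}$$
Fix a ball of matrices $V$ and a number $h\ge1$. On the half-plane $\operatorname{Im}z\ge h$, equation (A.1) follows from
$$Z_{pq}(z)=-\int_z^\infty e^{(z-t)(u_p-u_q)}\,\big(V+VZ(t)\big)_{pq}\,\frac{dt}{t}.\tag{A.2}$$
The path is $t=z+x$ for $p>q$, $t=z-x$ for $p<q$, and $t=z+\mathrm ix$ for $p=q$, with $x\ge0$.

Write (A.2) as $Z=Z_0+TZ$ in the Banach space of continuous matrix functions on the half-plane that are holomorphic inside and have finite norm $\|Z\|=\sup|z|\,|Z(z)|$. The constants $C$ below depend only on $U$ and on the ball.

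On the horizontal paths the exponential has modulus at most $e^{-\kappa x}$, where $\kappa=\min_{p\ne q}|\operatorname{Re}(u_p-u_q)|>0$. There we also have $|t|\ge h$ and $|z|/|t|\le1+x$. The off-diagonal parts of $Z_0$ and $TZ$ therefore have norms at most $C$ and $C\|Z\|/h$.

Since $V$ has zero diagonal, so does $Z_0$, and $(VZ)_{pp}$ involves only off-diagonal entries of $Z$. On the vertical path $|t|^2\ge(|z|+x)^2/2$. The norm of the diagonal part of $TZ$ is thus at most $C$ times the norm of the off-diagonal part of $Z$.

Together these bounds give $\|T\|\le C$ and $\|T^2\|\le C/h$. For large $h$, the series $Z=\sum_kT^kZ_0$ converges uniformly on the ball. Its terms are polynomial in $V$, so $Z$ is holomorphic in $V$, and $Z=O(1/z)$ uniformly.

Continue $Y$ to $H$ by the linear equation (1.1), which preserves holomorphy in $V$. For large $z$ with $0\le\operatorname{Im}z\le h$, apply Gronwall's inequality to (A.1) on the segment from $z+\mathrm ih$ to $z$. The coefficients are bounded, while the initial value and the inhomogeneous term are $O(1/z)$. Hence $Z=O(1/z)$ uniformly in this strip as well. Since $1+Z\to1$, the solution is fundamental.

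Finally, two such solutions differ by a constant right factor $P$ with $e^{zU}Pe^{-zU}\to1$ as $z\to\pm\infty$ along the real axis. This forces $P=1$. In particular, the solutions constructed for different balls agree. Q.E.D.

## References

[BJL] W. Balser, W. B. Jurkat, D. A. Lutz: *Birkhoff invariants and Stokes' multipliers for meromorphic linear differential equations*, J. Math. Anal. Appl. **71**, 48–94 (1979).

[Bn] A. Bondal: *A symplectic groupoid of triangular bilinear forms and the braid group*, Izv. Math. **68**, 659–708 (2004).

[Bo] P. Boalch: *Stokes matrices, Poisson Lie groups and Frobenius manifolds*, Invent. Math. **146**, 479–506 (2001); arXiv:math/0011062.

[CM] L. Chekhov, M. Mazzocco: *Poisson algebras of block-upper-triangular bilinear forms and braid group action*, arXiv:1012.5251.

[D] B. Dubrovin: *Geometry of 2D topological field theories*, Lecture Notes in Math. **1620**, 120–348 (1996).

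[FN] H. Flaschka, A. C. Newell: *The inverse monodromy transform is a canonical transformation*, North-Holland Math. Studies **61**, 65–91 (1982).

[K] I. Krichever: *Isomonodromy equations on algebraic curves, canonical transformations and Whitham equations*, arXiv:hep-th/0112096.

[KS] D. Korotkin, H. Samtleben: *Quantization of coset space σ-models coupled to two-dimensional gravity*, Comm. Math. Phys. **190**, 411–457 (1997).

[Si] Y. Sibuya: *Linear differential equations in the complex domain: problems of analytic continuation*, AMS Transl. Math. Monographs **82** (1990).

[TX] V. Toledano Laredo, X. Xu: *Stokes phenomena, Poisson–Lie groups and quantum groups*, arXiv:2202.10298.

[Ug] M. Ugaglia: *On a Poisson structure on the space of Stokes matrices*, Int. Math. Res. Not. 1999, no. 9, 473–493; arXiv:math/9902045.

[W] N. M. J. Woodhouse: *The symplectic and twistor geometry of the general isomonodromic deformation problem*, arXiv:nlin/0007024.

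[X] P. Xu: *Dirac submanifolds and Poisson involutions*, Ann. Sci. École Norm. Sup. **36**, 403–430 (2003).

[Xu1] X. Xu: *Irregular Riemann–Hilbert correspondence, Alekseev–Meinrenken dynamical r-matrices and Drinfeld twists*, arXiv:1507.07149.

[Xu2] X. Xu: *Quantum Stokes matrices and quantum Riemann–Hilbert–Birkhoff maps*, arXiv:2606.31809.
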